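\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Omg}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bA}{\mathbf A}
\newcommand{\sa}{\mathsf a}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frq}{\mathfrak q}
\newcommand{\frt}{\mathfrak t}
\newcommand{\ND}{N_{\rm D}}
\newcommand{\NN}{N_{\rm N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Growing index shifts for the magnetic Laplacian]{Growing index shifts between Dirichlet and Neumann eigenvalues of the magnetic Laplacian}
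\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35P15, 81Q10}
\keywords{magnetic Laplacian, homogeneous magnetic field, Dirichlet and Neumann eigenvalues, index shift, Landau levels}

\begin{abstract}
We compare Dirichlet and Neumann eigenvalues of the Laplacian with a homogeneous magnetic field. On a bounded simply connected planar Lipschitz domain, the Neumann eigenvalue with index $k+\lceil c\sqrt k\rceil$ is shown to be at most the $k$-th Dirichlet eigenvalue, for all $k$ and all intensities of the field. The constant $c>0$ is independent of the field and is absolute for convex domains. The order $\sqrt k$ is optimal. The inequality with the index $k+2$, about which Lotoreichik asked, is proved for all $k$ when the flux is at least two, and for every flux on the disk. On an arbitrary bounded Lipschitz domain in three dimensions we obtain a shift of the optimal order $k^{2/3}$ for large $k$.
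\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the following question: how many Neumann eigenvalues of the magnetic Laplacian lie below its $k$-th Dirichlet eigenvalue? Without a magnetic field there are at least $k+1$ of them by the theorems of Friedlander~\cite{F91} and Filonov~\cite{F05}. There are at least $k+d$ on convex domains in $\R^d$ by Levine and Weinberger~\cite{LW86}, and at least $k+2$ on simply connected planar domains by Rohleder~\cite{R23,R26}.

For a homogeneous magnetic field, Frank and Laptev~\cite{FL10} obtained the shift of the index by one in three dimensions. In two dimensions their argument works only at the Landau levels, since at other energies there is no bounded solution in the whole plane to replace the plane wave. Lotoreichik~\cite{L24} proved the shift by one at all energies for convex planar domains. He also obtained the shift by two for simple Dirichlet eigenvalues of convex three-dimensional domains with a rotational symmetry. He asked whether the shift by two holds for convex planar domains, and tested this numerically for the first eigenvalue of the disk.

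We show that the shift is in fact unbounded. In the plane it grows at least like $\sqrt k$, uniformly in the intensity of the field, and convexity is not needed.

\subsection{Main results}
Throughout, $\Omg\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain. For $b\ge0$ we put $\bA(x)=(0,bx_1)^\top$ if $d=2$ and $\bA(x)=(0,bx_1,0)^\top$ if $d=3$. The quadratic form
\[
\frh[u]:=\|(\nabla-\ii\bA)u\|^2_{L^2(\Omg;\C^d)}
\]
defines the magnetic Dirichlet Laplacian when considered on $H^1_0(\Omg)$, and the magnetic Neumann Laplacian when considered on $H^1(\Omg)$. We write $\lm_1^b(\Omg)\le\lm_2^b(\Omg)\le\dots$ and $\mu_1^b(\Omg)\le\mu_2^b(\Omg)\le\dots$ for their respective eigenvalues, counted with multiplicities. For $d=2$, the flux through $\Omg$ is
\[
\Phi:=\frac{b|\Omg|}{2\pi}.
\]
In this notation, \cite[Theorem 1.1]{L24} reads $\mu_{k+1}^b(\Omg)\le\lm_k^b(\Omg)$ for convex $\Omg\subset\R^2$. Our first result gives larger shifts under explicit conditions.

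\begin{thm}\label{thm1}
Let $\Omg\subset\R^2$ be a bounded, simply connected Lipschitz domain and let $b>0$.
\begin{itemize}
\item[(i)] If $\Phi\ge2$ or $\Phi=1$, then
\[
\mu_{k+2}^b(\Omg)\le\lm_k^b(\Omg),\qquad\text{for all } k\in\N.
\]
\item[(ii)] If $k\in\N$ and $m\in\N_0$ satisfy $m\le\min\{\Phi/2,\sqrt{k/5}\}$, then $\mu_{k+m+1}^b(\Omg)\le\lm_k^b(\Omg)$.
\end{itemize}
\end{thm}

The main result of the paper has no condition on the field.

\begin{thm}\label{thm2}
Let $\Omg\subset\R^2$ be a bounded, simply connected Lipschitz domain. Then there is a constant $c>0$, depending only on $\Omg$, such that
\[
\mu^b_{k+\lceil c\sqrt k\rceil}(\Omg)\le\lm_k^b(\Omg),\qquad\text{for all } b>0\text{ and all } k\in\N.
\]
For convex $\Omg$ this holds with an absolute constant $c>0$.
\end{thm}

For a fixed field and large $k$, no assumption on the shape or the topology of the domain is needed, and three dimensions are covered as well.

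\begin{thm}\label{thm3}
Let $\Omg\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Then there are constants $c,C>0$, depending only on $\Omg$, such that
\[
\mu^b_{k+\lceil ck^{1-1/d}\rceil}(\Omg)\le\lm_k^b(\Omg),\qquad\text{for all } b>0\text{ and all } k\ge C(1+b)^d.
\]
\end{thm}

In particular, the conclusion of \cite[Theorem 1.2]{L24} holds for all but finitely many $k$ without the assumptions of convexity, symmetry and simplicity.

The exponents in Theorems~\ref{thm2} and~\ref{thm3} are optimal for every fixed $b$. Indeed, let $\Omg$ be a square or a cube. Counting lattice points shows that $\sqrt{\lm_k^0}$ and $\sqrt{\mu_k^0}$ both equal $\gamma k^{1/d}+O(1)$ with the same $\gamma>0$. The field changes these square roots by at most $\sup_\Omg|\bA|$. Hence $\mu_{k+m}^b\le\lm_k^b$ forces $m=O(k^{1-1/d})$.

For the question raised in~\cite{L24}, we can confine possible exceptions to a compact set of shapes, fluxes and indices.

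\begin{cor}\label{cor}
There are absolute constants $\Phi_0,M>0$ such that $\mu_{k+2}^b(\Omg)\le\lm_k^b(\Omg)$ for every bounded convex domain $\Omg\subset\R^2$, every $b>0$ and every $k\in\N$, except possibly when both
\[
\Phi_0<\Phi<2\qquad\text{and}\qquad k\,|\p\Omg|^2\le M|\Omg|.
\]
\end{cor}

We have not been able to settle this remaining range, and we do not compute $\Phi_0$ and $M$. For the disk we prove in Section~\ref{sec:disk} that there are no exceptions, and that equality occurs for $k=1$ and $\Phi=1$.

Two mechanisms are behind these results. When the flux is large, we bound $\lm_k^b$ from below at a slightly weaker field and $\mu_{k+m+1}^b$ from above at a slightly stronger one. The two fields are chosen so that the bounds are consecutive Landau levels, and the gap between these levels outweighs the cost of changing the field. When the flux is small compared with $\sqrt k$, we construct exact solutions of the eigenvalue equation which resemble bent plane waves. On their span the form $\frh-\lm\|\cdot\|^2$ is represented by an almost traceless operator, and a comparison of two Schatten norms shows that this operator has many negative eigenvalues.

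\subsection{Overview of the literature}
For $b=0$, lower bounds of surface order for the difference of the two counting functions go back to Safarov and Filonov~\cite{SF10}, and growing index shifts are studied by Freitas and Gama~\cite{FG24}. The idea of adding solutions of the eigenvalue equation to the Dirichlet eigenfunctions comes from~\cite{F91,F05}. Safarov~\cite{S13} used superpositions of plane waves and counted the negative eigenvalues of the resulting integral operator on the sphere. This is the starting point of Section~\ref{sec:proof2}. We are not aware of earlier growing shifts that are uniform in the magnetic field.

As a tool we use bounds of P\'olya type at the Landau levels (Proposition~\ref{prop:Landau}). Such bounds were obtained for tiling domains in~\cite{FLW09,Fr09} and for the disk in~\cite{B26} and its sequel~\cite{B26b}. The Neumann bound at the lowest level was proved by an index argument in~\cite{FFGKS}. Tang and Wang~\cite{TW1,TW2} recently proved P\'olya's conjecture for simply connected planar domains and $b=0$. They transport a sequence of complex derivatives around the boundary by means of a shift with a self-commutator of rank one, and they recover the area from the monodromy. The proof of Proposition~\ref{prop:Landau} given below is a finite-dimensional magnetic variant of their construction, combined with an index count in the spirit of~\cite{FFGKS}.

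\subsection*{Structure of the paper}
Section~\ref{sec:pre} contains the auxiliary statements. We prove Theorem~\ref{thm1} in Section~\ref{sec:proof1}, and Theorems~\ref{thm2} and~\ref{thm3} together with Corollary~\ref{cor} in Section~\ref{sec:proof2}. The disk is treated in Section~\ref{sec:disk}. Appendix~\ref{app} provides the passage from smooth to Lipschitz domains for Neumann eigenvalues.

\section{Preliminaries}\label{sec:pre}
Inner products are linear in the first entry. We denote by $\nu$ the outer unit normal and by $\sigma$ the surface measure of $\p\Omg$. The numbers of Dirichlet and Neumann eigenvalues in $[0,\lm]$ are $\ND(\lm)$ and $\NN(\lm)$.

\subsection{Elementary properties of magnetic eigenvalues}
For $t>0$ one has $\lm_k^b(\Omg)=t^2\lm_k^{b/t^2}(t\Omg)$, and likewise for $\mu_k^b$. In the plane this scaling preserves $\Phi$, and the eigenvalues are invariant under translations and rotations of $\Omg$. Moreover, $\lm_1^b(\Omg)\ge b$; see~\cite{FH}. By the diamagnetic inequality, the Dirichlet heat trace at time $s$ is at most $(4\pi s)^{-d/2}|\Omg|$. The choice $s=1/\lm_k^b(\Omg)$ gives
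\begin{equation}\label{eq:heat}
k\le|\Omg|\,\lm_k^b(\Omg)^{d/2}.
\end{equation}

\begin{lem}\label{lem:field}
Let $\Omg\subset\R^2$ be simply connected with $|\Omg|=\pi$. Then $\sqrt{\lm_k^b(\Omg)}$ and $\sqrt{\mu_k^b(\Omg)}$ are Lipschitz functions of $\Phi=b/2\in[0,\infty)$ with constant one.
\end{lem}
\begin{proof}
The vector field $\bA_0(x):=\frac1{2\pi}\int_\Omg\frac{(x-y)^\perp}{|x-y|^2}\dd y$ is smooth in $\Omg$ and has curl equal to one there. It satisfies the Ahlfors--Beurling bound $|\bA_0|\le\frac12$. Indeed, for a unit vector $e$ the positive superlevel sets of $z\mapsto e\cdot z/|z|^2$ are disks with the origin on their boundary. The integral of this function over a set of area $\pi$ is therefore largest for such a disk of radius one, where it equals $\int_{-\pi/2}^{\pi/2}2\cos^2\theta\dd\theta=\pi$.

As $\Omg$ is simply connected, $\bA-b\bA_0$ is a bounded gradient, so we may replace $\bA$ by $b\bA_0$. For $\|u\|=1$, the norms $\|(\nabla-\ii b\bA_0)u\|$ and $\|(\nabla-\ii b'\bA_0)u\|$ differ by at most $|b-b'|/2$. The min-max principle yields the claim.
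\end{proof}

For $\lm>0$ put $\frq_\lm[u]:=\frh[u]-\lm\|u\|^2_{L^2(\Omg)}$. If $u\in C^\infty(\overline\Omg)$ solves
\begin{equation}\label{eq:PDE}
-(\nabla-\ii\bA)^2u=\lm u\qquad\text{in }\Omg,
\end{equation}
then Green's formula gives
\begin{equation}\label{eq:Green}
\frq_\lm[u,v]=\int_{\p\Omg}\nu\cdot(\nabla-\ii\bA)u\;\overline v\dd\sigma,\qquad v\in H^1(\Omg).
\end{equation}

\begin{lem}\label{lem:trial}
Let $\mathcal M\subset C^\infty(\overline\Omg)$ be a linear space of solutions of~\eqref{eq:PDE} such that $\frq_\lm\le0$ on $\mathcal M$ and $\mathcal M\cap H^1_0(\Omg)=\{0\}$. Then $\NN(\lm)\ge\ND(\lm)+\dim\mathcal M$. The condition on the intersection is automatic if $\frq_\lm$ is negative definite on $\mathcal M$.
\end{lem}
\begin{proof}
By~\eqref{eq:Green}, $\mathcal M$ is $\frq_\lm$-orthogonal to $H_0^1(\Omg)$. This gives the last assertion. It also shows that $\frq_\lm\le0$ on the direct sum of $\mathcal M$ and the span of the first $\ND(\lm)$ Dirichlet eigenfunctions. We conclude by the min-max principle.
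\end{proof}

\subsection{First-order systems on the boundary}
In this subsection $\Omg\subset\R^2\simeq\C$ is smooth and simply connected, and $s$ is the arc length on the positively oriented boundary. Let $\mathcal O$ be the space of functions in $C^\infty(\overline\Omg;\C^n)$ which are holomorphic in $\Omg$, and let $\overline{\mathcal O}$ consist of their complex conjugates. For a smooth Hermitian $n\times n$ matrix function $V$ on $\p\Omg$ we set
\[
\frt_V[U]:=\int_{\p\Omg}\langle-\ii\p_sU-VU,U\rangle\dd s,\qquad\varphi:=\frac1{2\pi}\int_{\p\Omg}\tr V\dd s.
\]

\begin{lem}\label{lem:index}
Let $G$ be a smooth invertible $n\times n$ matrix function on $\overline\Omg$.
\begin{itemize}
\item[(i)] The space $G\mathcal O$ has a subspace of dimension greater than $\varphi$ on which $\frt_V\le0$.
\item[(ii)] Let $\mathcal V\subset C^\infty(\overline\Omg;\C^n)$ be a finite-dimensional space with $\mathcal V\cap G\overline{\mathcal O}=\{0\}$. If $\frt_V$ is negative definite on $\mathcal V+G\overline{\mathcal O}$, then $\dim\mathcal V\le\varphi$.
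\end{itemize}
\end{lem}
\begin{proof}
The Riemann map is a diffeomorphism up to the boundary, and $\frt_V$ and $\varphi$ are unchanged by a reparametrisation if $V\dd s$ is transformed as a one-form. So we may assume that $\Omg$ is the unit disk.

Let $Z$ be the unitary solution of $Z'=\ii VZ$, $Z(0)=I$. Write $Z(2\pi)=e^{2\pi\ii\Theta}$, where $\Theta$ is Hermitian with spectrum in $[0,1)$. Then $g(s):=Z(s)e^{-\ii s\Theta}$ is smooth, unitary and $2\pi$-periodic. By Liouville's formula, the winding number of $\det g$ is
\[
\iota:=\varphi-\tr\Theta\in(\varphi-n,\varphi].
\]
Since $g^{-1}(-\ii\p_s-V)g=-\ii\p_s-\Theta$, we have
\begin{equation}\label{eq:Fourier}
\frt_V[U]=2\pi\sum_{l\in\mathbb Z}\langle(l-\Theta)U_l,U_l\rangle,\qquad\text{where}\quad g^{-1}U|_{\p\Omg}=\sum_{l\in\mathbb Z}U_le^{\ii ls}.
\end{equation}
The terms with $l\le0$ are non-positive and those with $l\ge1$ are non-negative.

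Let $\Pi_+$ and $\Pi_-$ be the projections in $L^2(\p\Omg;\C^n)$ onto the Fourier modes $l\ge0$ and $l\le0$, respectively. Let $h$ be a smooth invertible matrix function on the circle. By the Gohberg--Krein theorem \cite[Chapter 6]{BS}, the Toeplitz operator $\Pi_\pm h$ is Fredholm on the range of $\Pi_\pm$, and its index is $\mp$ the winding number of $\det h$. Moreover, if $F=\Pi_\pm F$ and $\Pi_\pm hF$ is smooth, then $F$ is smooth, because the commutator $[\Pi_\pm,h]$ is smoothing. Note that $\det G$ has winding number zero, as it has no zeros in $\overline\Omg$.

(i) The operator $\Pi_+e^{-\ii s}g^{-1}G$ has index $n+\iota>\varphi$. Each $F$ in its kernel extends to an element of $\mathcal O$, and $g^{-1}GF$ has only modes $l\le0$. Thus $\frt_V[GF]\le0$ by~\eqref{eq:Fourier}.

(ii) The operator $(U,F)\mapsto\Pi_-g^{-1}(U+GF)$ from $\mathcal V\oplus\operatorname{ran}\Pi_-$ to $\operatorname{ran}\Pi_-$ has index $\dim\mathcal V-\iota$. If $(U,F)$ is in its kernel, then $F$ extends to an element of $\overline{\mathcal O}$ and $\frt_V[U+GF]\ge0$ by~\eqref{eq:Fourier}. The assumptions force $U=F=0$. Hence the index is non-positive, and $\dim\mathcal V\le\iota\le\varphi$.
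\end{proof}

\subsection{Eigenvalue bounds at the Landau levels}
\begin{prop}\label{prop:Landau}
Let $\Omg\subset\R^2$ be simply connected, $b>0$ and $j,n\in\N$. Then
\begin{align}
j\ge n\Phi\quad&\Longrightarrow\quad\lm_j^b(\Omg)\ge(2n+1)b,\label{eq:LD}\\
j\le n\Phi\quad&\Longrightarrow\quad\mu_{j+1}^b(\Omg)\le(2n-1)b.\label{eq:LN}
\end{align}
\end{prop}
\begin{proof}
In the first three steps $\Omg$ is smooth. All norms are those of $L^2(\Omg)$.

\smallskip
\noindent{\it Step 1: an identity.}
Put $P_1:=-\ii\p_1$, $P_2:=-\ii\p_2-bx_1$ and $D_\pm:=P_1\pm\ii P_2$. Then $[P_1,P_2]=\ii b$ and $2\frh[u]=\|D_+u\|^2+\|D_-u\|^2$. Let $\sa=X_1+\ii X_2$ be a constant $n\times n$ matrix, where $X_1,X_2$ are Hermitian. We write $\frt_\sa$ for the form $\frt_V$ with
\[
V=\tau\cdot\bA+\tau_1X_1+\tau_2X_2,\qquad\tau=(-\nu_2,\nu_1)^\top.
\]
If $\tr\sa=0$, then $\varphi=n\Phi$ by Stokes' theorem. With $\mathcal P_l:=P_l-X_l$, integration by parts gives for $U\in C^\infty(\overline\Omg;\C^n)$
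\begin{equation}\label{eq:id}
\begin{aligned}
\|(D_--\sa^*)U\|^2-\|(D_+-\sa)U\|^2&=2\ii\big\{(\mathcal P_1U,\mathcal P_2U)-(\mathcal P_2U,\mathcal P_1U)\big\}\\
&=\big((2b+[\sa,\sa^*])U,U\big)+2\frt_\sa[U].
\end{aligned}
\end{equation}
In the scalar case with $\sa=0$ this yields
\begin{equation}\label{eq:scalar}
\frh[u]=\|D_\pm u\|^2\pm b\|u\|^2\pm\frt_0[u].
\end{equation}

From now on $\sa$ is the weighted shift acting on $U=(u_1,\dots,u_n)^\top$ by
\[
(\sa U)_l=\sqrt{2b(n-l)}\,u_{l+1}\quad(l<n),\qquad(\sa U)_n=0.
\]
Then $2b+[\sa,\sa^*]=\operatorname{diag}(2nb,0,\dots,0)$, and~\eqref{eq:id} becomes
\begin{equation}\label{eq:key}
2\frt_\sa[U]=\|(D_--\sa^*)U\|^2-\|(D_+-\sa)U\|^2-2nb\|u_1\|^2.
\end{equation}
The first component of $(D_--\sa^*)U$ is $D_-u_1$. A solution of $(D_+-\sa)U=0$ is determined by $u_1$, because $u_{l+1}$ is a multiple of $D_+u_l$. Finally, with $z=x_1+\ii x_2$ and
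\[
G_+:=\exp\big(-\tfrac b2x_1^2+\tfrac\ii2\bar z\sa\big),\qquad G_-:=\exp\big(\tfrac b2x_1^2+\tfrac\ii2z\sa^*\big),
\]
we have $(D_+-\sa)G_+F=-2\ii G_+\p_{\bar z}F$ and $(D_--\sa^*)G_-F=-2\ii G_-\p_zF$. The kernels of these two operators in $C^\infty(\overline\Omg;\C^n)$ are therefore $G_+\mathcal O$ and $G_-\overline{\mathcal O}$. Both operators are surjective on this space, as one sees by taking the Cauchy transform of a smooth compactly supported extension.

\smallskip
\noindent{\it Step 2: the Dirichlet bound.}
Suppose that $\lm_j^b(\Omg)<(2n+1)b$, and let $\mathcal L\subset C^\infty(\overline\Omg)$ be the span of the first $j$ Dirichlet eigenfunctions. The smooth $U$ such that $(D_--\sa^*)U=(v,0,\dots,0)^\top$ for some $v\in\mathcal L$ form a direct sum $\mathcal V+G_-\overline{\mathcal O}$ with $\dim\mathcal V=j$. Let $U\ne0$ belong to this space. If $v\ne0$, then $\|D_+v\|^2<2nb\|v\|^2$ by~\eqref{eq:scalar}, and
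\[
\|v\|^2=(D_-u_1,v)=(u_1,D_+v)<\sqrt{2nb}\,\|u_1\|\,\|v\|.
\]
Hence $\frt_\sa[U]<0$ by~\eqref{eq:key}. If $v=0$, the same conclusion holds, since $u_1$ and $(D_+-\sa)U$ cannot both vanish. Lemma~\ref{lem:index}\,(ii) gives $j\le n\Phi$.

\smallskip
\noindent{\it Step 3: the Neumann bound.}
Let $\mathsf s:=\operatorname{diag}(2^{-1/2},1,\dots,1)$ and $\sa':=\mathsf s^{-1}\sa\mathsf s^{-1}$. Then $\tr\sa'=0$ and $\frt_{\sa'}[\mathsf sU]=\frt_\sa[U]-\frac12\frt_0[u_1]$. For $U\in G_+\mathcal O$ we get from~\eqref{eq:scalar} and~\eqref{eq:key}
\[
\frh[u_1]\le\|(D_--\sa^*)U\|^2-b\|u_1\|^2-\frt_0[u_1]=(2n-1)b\|u_1\|^2+2\frt_{\sa'}[\mathsf sU].
\]
By Lemma~\ref{lem:index}\,(i) with $G=\mathsf sG_+$, the last term is non-positive on a subspace of $G_+\mathcal O$ of dimension greater than $n\Phi$. As $U\mapsto u_1$ is injective on $G_+\mathcal O$, the min-max principle gives~\eqref{eq:LN}.

\smallskip
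\noindent{\it Step 4: Lipschitz domains.}
The Riemann map provides an exhaustion of $\Omg$ by smooth simply connected domains $\Omg'\Subset\Omg$. If $\lm_j^b(\Omg)<(2n+1)b$, then the same holds for some such $\Omg'$, by the density of $C_0^\infty(\Omg)$ in $H_0^1(\Omg)$. Step~2 gives $j\le nb|\Omg'|/(2\pi)<n\Phi$, which proves~\eqref{eq:LD}. If $j\le n\Phi$, then Step~3 applies to every smooth simply connected domain containing $\Omg$, and~\eqref{eq:LN} follows from Lemma~\ref{lem:app}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof1}
By scaling we assume that $|\Omg|=\pi$, so that $b=2\Phi$, and we omit $\Omg$ from the notation. If $\Phi=1$, then~\eqref{eq:LD} with $j=n=k$ and~\eqref{eq:LN} with $j=n=k+1$ give $\mu^b_{k+2}\le(2k+1)b\le\lm_k^b$. It remains to prove $\mu_{k+m+1}^b\le\lm_k^b$ under the assumptions that $\Phi\ge2m$ and that either $m=1$ or $k\ge5m^2$.

\smallskip
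\noindent{\it Step 1: separation by a Landau level.}
Let $n:=\lceil k/\Phi\rceil$, so that $(n-1)\Phi<k\le n\Phi$. Then $\lm_k^b\ge(2n-1)b$. This follows from $\lm_1^b\ge b$ if $n=1$ and from~\eqref{eq:LD} otherwise. If $k+m\le n\Phi$, then $\mu^b_{k+m+1}\le(2n-1)b$ by~\eqref{eq:LN}, and we are done. So we may assume that $m\ge1$ and
\begin{equation}\label{eq:window}
\frac kn\le\Phi<\frac{k+m}n.
\end{equation}

\smallskip
\noindent{\it Step 2: variation of the field.}
We apply~\eqref{eq:LD} at the flux $k/n$ and~\eqref{eq:LN} at the flux $(k+m)/n$. This gives
\[
\lm_k^{2k/n}\ge\Big(4+\frac2n\Big)k=:\alpha^2,\qquad\mu_{k+m+1}^{2(k+m)/n}\le\Big(4-\frac2n\Big)(k+m)=:\beta^2,
\]
with $\alpha,\beta>0$. By Lemma~\ref{lem:field} and~\eqref{eq:window},
\[
\sqrt{\lm_k^b}-\sqrt{\mu_{k+m+1}^b}\ge\alpha-\Big(\Phi-\frac kn\Big)-\beta-\Big(\frac{k+m}n-\Phi\Big)=\alpha-\beta-\frac mn.
\]
We have to show that $n(\alpha-\beta)\ge m$. Since $2mn\le n\Phi<k+m$, we have $2mn\le k+m-1$. Consequently,
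\[
n(\alpha^2-\beta^2)=4k+2m-4mn\ge2(k+1),\qquad(\alpha+\beta)^2\le2(\alpha^2+\beta^2)=4\Big(4k+2m-\frac mn\Big).
\]
It therefore suffices to check that
\begin{equation}\label{eq:arith}
(k+1)^2\ge m^2\Big(4k+2m-\frac mn\Big).
\end{equation}
If $k\ge5m^2$, the right-hand side is at most $5m^2k\le k^2$. If $m=1$, then $k\ge2n$. For $n=1$, inequality~\eqref{eq:arith} reads $k^2\ge2k$, which is true. For $n\ge2$ we have $k\ge4$ and $(k+1)^2\ge4k+2$. The theorem is proved.\qed

\section{Proofs of Theorems~\ref{thm2} and~\ref{thm3}}\label{sec:proof2}
\subsection{A lower bound in weak fields}
In this subsection the energy is scaled to $\lm=1$. We first construct a function which detects flat pieces of the boundary with normal close to a given unit vector $\nu_0\in\R^d$.

Choose $\omega^+\in\Sph$ with $\frac12<\omega^+\cdot\nu_0<1$ such that $\omega^+$ and its mirror image $\omega^-:=\omega^+-2(\omega^+\cdot\nu_0)\nu_0$ have non-zero first coordinates. Note that $\omega^-\ne\pm\omega^+$. Fix non-negative $a_\pm\in C^\infty(\Sph)$ with $a_\pm(\omega^\pm)>0$ and with disjoint supports, and put $a:=a_++a_-$. We take the supports so small that $\mathcal U:=\supp a$ satisfies
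\begin{equation}\label{eq:U}
\mathcal U\cap(-\mathcal U)=\varnothing,\qquad\omega_1\ne0\ \text{ and }\ |\omega\cdot\nu_0|\ge\tfrac12\quad\text{for all }\omega\in\mathcal U.
\end{equation}
For a measurable set $E\subset\R^d$ define
\[
W_E(y):=\int_E\kappa(x-y)\dd x,\qquad\kappa(x):=-\frac12\iint a_+^2(\omega)a_-^2(\eta)|\omega-\eta|^2e^{\ii(\omega-\eta)\cdot x}\dd\omega\dd\eta.
\]
The map $(\omega,\eta)\mapsto\omega-\eta$ is a submersion wherever $\omega\ne\pm\eta$. Hence $\widehat\kappa\in C_0^\infty(\R^d)$, and $\widehat\kappa$ does not vanish at $\omega^+-\omega^-$, which is a non-zero multiple of $\nu_0$. We fix $\delta\in(0,\frac18)$ such that $\widehat\kappa$ does not vanish identically on the line $\R e$ whenever the unit vector $e$ makes an angle at most $\delta$ with $\nu_0$.

\begin{lem}\label{lem:W}
The functions $W_E$ are real analytic. If $E_j\to E$ locally in measure, then $W_{E_j}\to W_E$ locally uniformly. If $E=\{x\colon x\cdot e\in I\}$, where $e$ is as above and $I\ne\R$ is a non-empty open interval, then $W_E\not\equiv0$.
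\end{lem}
\begin{proof}
The first two claims hold because $W_E$ is bounded with compactly supported Fourier transform and $\kappa$ is a Schwartz function. For the third, let $\kappa_e(s)$ be the integral of $\kappa$ over the hyperplane $x\cdot e=s$. By the choice of $\delta$, this is a non-zero Schwartz function, and $W_E(se)=\int_I\kappa_e(s'-s)\dd s'$. If this vanished identically, then differentiation would show that $\kappa_e$ is zero or periodic. Both are impossible.
\end{proof}

\begin{prop}\label{prop:weak}
For given $\nu_0$, $a_\pm$ and $K\ge1$ there are $\eps,c>0$ with the following property. Let $\Omg\subset\R^d$ be a bounded Lipschitz domain, let $\Sigma\subset\p\Omg$ be a Borel set, and assume that
\begin{itemize}
\item[(a)] $\Omg\subset\{|x_1|\le w\}$ for some $w\ge1$ with $bw\le\eps$;
\item[(b)] $\sigma(\p\Omg\cap B)\le K\rho^{d-1}$ for every ball $B$ of any radius $\rho>0$;
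\item[(c)] $\sigma(\Sigma)\ge|\p\Omg|/K$, and $|(x-x')\cdot\nu_0|\le\frac18|x-x'|$ for all $x,x'\in\Sigma$;
\item[(d)] $\max_{|y-x|\le1}|W_\Omg(y)|\ge1/K$ for all $x\in\Sigma$.
\end{itemize}
Then $\NN(1)-\ND(1)\ge c|\p\Omg|$.
\end{prop}
\begin{proof}
The constants $c,C$ and those implied in $O(\cdot)$ depend only on $\nu_0$, $a_\pm$ and $K$. They are uniform for all sufficiently small $\eps$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace norm and the Hilbert--Schmidt norm.

\smallskip
\noindent{\it Step 1: a family of exact solutions.}
For $\omega$ in a fixed small neighbourhood of $\mathcal U$ and $|x_1|\le2w$ put
\[
p(x_1,\omega):=\operatorname{sgn}(\omega_1)\sqrt{\omega_1^2+2bx_1\omega_2-b^2x_1^2},\qquad S(x,\omega):=\int_0^{x_1}p(s,\omega)\dd s+\sum_{l\ge2}\omega_lx_l.
\]
By (a) and~\eqref{eq:U}, $p-\omega_1$ and each of its derivatives in $\omega$ are $O(\eps)$, while $p':=\p_1p=O(b)$. Let $\phi$ solve $-\phi''=p^2\phi$ with $\phi(0)=1$ and $\phi'(0)=\ii\omega_1$. Then
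\[
e_\omega(x):=\phi(x_1)\exp\Big(\ii\sum_{l\ge2}\omega_lx_l\Big)
\]
solves~\eqref{eq:PDE} with $\lm=1$. With $J:=\int_0^{x_1}p$, the functions $c_\pm:=\frac12\big(\phi\pm\frac{\phi'}{\ii p}\big)e^{\mp\ii J}$ satisfy
\[
c_\pm'=\mp\frac{p'}{2p}\big(c_+e^{\ii J}-c_-e^{-\ii J}\big)e^{\mp\ii J},\qquad c_+(0)=1,\quad c_-(0)=0.
\]
Gronwall's inequality gives $c_+=1+O(\eps)$ and $c_-=O(\eps)$. Thus, uniformly on $\overline\Omg\times\mathcal U$,
\begin{equation}\label{eq:WKB}
e_\omega=e^{\ii S}+O(\eps),\qquad(\nabla-\ii\bA)e_\omega=\ii\omega e^{\ii S}+O(\eps).
\end{equation}

\smallskip
\noindent{\it Step 2: reduction to a traceless operator.}
For $f\in L^2(\Sph)$ let $u_f:=\int a(\omega)f(\omega)e_\omega\dd\omega$. Define operators $T_0,T_1\colon L^2(\Sph)\to L^2(\p\Omg)$ by $T_0f:=u_f|_{\p\Omg}$ and $T_1f:=\nu\cdot(\nabla-\ii\bA)u_f|_{\p\Omg}$. By~\eqref{eq:Green},
\[
\frq_1[u_f]=(Qf,f),\qquad Q:=\tfrac12(T_0^*T_1+T_1^*T_0).
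\]
Let $\Pi$ be the spectral projection of $Q$ for $(-\infty,0)$, and let $n$ be its rank. The map $f\mapsto u_f|_\Omg$ is injective on the range of $\Pi$, so Lemma~\ref{lem:trial} gives $n\le\NN(1)-\ND(1)$.

Let $\widetilde T_0,\widetilde T_1$ be the operators with the kernels $ae^{\ii S}$ and $\ii(\nu\cdot\omega)ae^{\ii S}$, and let $\widetilde Q$ be formed from them in the same way. Explicitly,
\begin{equation}\label{eq:Qt}
(\widetilde Qf,g)=\frac\ii2\int_{\p\Omg}\iint a(\omega)a(\eta)\,\nu(x)\cdot(\omega-\eta)\,e^{\ii(S(x,\omega)-S(x,\eta))}f(\omega)\overline{g(\eta)}\dd\omega\dd\eta\dd\sigma(x).
\end{equation}
The number $\tr\widetilde T_0^*\widetilde T_1=\ii\iint a^2\,\nu\cdot\omega\dd\omega\dd\sigma$ has zero real part, and hence $\tr\widetilde Q=0$. By~\eqref{eq:WKB} we have $\|\widetilde T_l\|_2^2\le C|\p\Omg|$ and $\|T_l-\widetilde T_l\|_2^2\le C\eps^2|\p\Omg|$. Therefore $\|Q-\widetilde Q\|_1\le C\eps|\p\Omg|$. With $\Pi^\perp:=I-\Pi$ we decompose
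\[
\widetilde Q=\Pi^\perp Q\Pi^\perp+R,\qquad R:=\Pi\widetilde Q+\Pi^\perp\widetilde Q\Pi+\Pi^\perp(\widetilde Q-Q)\Pi^\perp.
\]
The operator $\Pi^\perp Q\Pi^\perp$ is non-negative, so its trace norm equals its trace, which is $-\tr R$. It follows that
\begin{equation}\label{eq:S1S2}
\|\widetilde Q\|_1\le2\|R\|_1\le4\sqrt n\,\|\widetilde Q\|_2+C\eps|\p\Omg|.
\end{equation}

\smallskip
\noindent{\it Step 3: upper bound on the Hilbert--Schmidt norm.}
For $x\ne y$ with $|x_1|,|y_1|\le2w$, put $t:=|x-y|$ and $\theta:=(x-y)/t$. Then
\[
S(x,\omega)-S(y,\omega)=t\psi(\omega),\qquad\psi(\omega)=\theta\cdot\omega+r(\omega),\qquad r(\omega):=\frac1t\int_{y_1}^{x_1}(p(s,\omega)-\omega_1)\dd s.
\]
We extend $r$ to $\Sph$ using a fixed cut-off equal to one near $\mathcal U$. Each $C^N$-norm of $r$ is $O(\eps)$. Hence $\psi$ has exactly two critical points, at distance $O(\eps)$ from $\pm\theta$. They are uniformly non-degenerate, and $|\nabla\psi|$ is comparable to the distance from them. Since $\mathcal U\cap(-\mathcal U)=\varnothing$, one of them lies at distance at least $c$ from $\mathcal U$. Call the other one $\omega_*$.

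For smooth $h$ supported in $\mathcal U\times\mathcal U$ consider
\[
\mathcal I(h):=\iint h(\omega,\eta)e^{\ii t(\psi(\omega)-\psi(\eta))}\dd\omega\dd\eta.
\]
This is an integral in $2(d-1)$ variables, and only the critical point $(\omega_*,\omega_*)$ can contribute. By the stationary phase method \cite[Theorems 7.7.1 and 7.7.5]{H}, for $t\ge1$ it equals a multiple of $t^{1-d}h(\omega_*,\omega_*)$ up to an error $O(t^{-d})$. On $\supp a_+\times\supp a_-$ the gradient of the phase is bounded away from zero. Thus, uniformly for $h$ in bounded subsets of $C^\infty$,
\begin{align}
|\mathcal I(h)|&\le C(1+t)^{-d}&&\text{if $h$ vanishes on the diagonal},\label{eq:sp1}\\
|\mathcal I(h)|&\le C(1+t)^{-d-1}&&\text{if }\supp h\subset\supp a_+\times\supp a_-.\label{eq:sp2}
\end{align}
The same bounds hold with $r$ replaced by $sr$, $s\in[0,1]$. Moreover, (b) and a dyadic decomposition give
\begin{equation}\label{eq:sum}
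\int_{\p\Omg}(1+|x-y|)^{-d}\dd\sigma(x)\le C,\qquad y\in\R^d.
\end{equation}
By~\eqref{eq:Qt}, $\|\widetilde Q\|_2^2$ is the integral over $(x,y)\in\p\Omg\times\p\Omg$ of $\mathcal I(h)$ with
\[
h=\tfrac14a^2(\omega)a^2(\eta)\,\big(\nu(x)\cdot(\omega-\eta)\big)\big(\nu(y)\cdot(\omega-\eta)\big).
\]
From~\eqref{eq:sp1} and~\eqref{eq:sum} we obtain
\begin{equation}\label{eq:S2}
\|\widetilde Q\|_2^2\le C|\p\Omg|.
\end{equation}

\smallskip
\noindent{\it Step 4: lower bound on the trace norm.}
For $|y_1|\le2w$ let $f_y^\pm:=a_\pm e^{-\ii S(y,\cdot)}$. By~\eqref{eq:Qt}, $(\widetilde Qf_y^+,f_y^-)$ is the integral over $x\in\p\Omg$ of $\mathcal I(h)$ with
\[
h=\tfrac\ii2a_+^2(\omega)a_-^2(\eta)\,\nu(x)\cdot(\omega-\eta).
\]
If $r$ is replaced by zero, this integral equals $W_\Omg(y)$ by the divergence theorem. If $r$ is replaced by $sr$, differentiation in $s$ multiplies the amplitude by $\ii t(r(\omega)-r(\eta))$. By~\eqref{eq:sp2}, the derivative of $\mathcal I(h)$ is thus $O(\eps(1+t)^{-d})$. In view of~\eqref{eq:sum},
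\begin{equation}\label{eq:coef}
(\widetilde Qf_y^+,f_y^-)=W_\Omg(y)+O(\eps).
\end{equation}

Take a maximal subset of $\Sigma$ with mutual distances at least $20$. By (b) and (c), it has at least $c|\p\Omg|$ points. Using (d), we move each of them by at most one and obtain a set $Y$ on which $|W_\Omg|\ge1/K$. If distinct $y,y'\in Y$ come from $x,x'\in\Sigma$, then $|y-y'|\ge18$ and
\[
|(y-y')\cdot\nu_0|\le\tfrac18|x-x'|+2\le\tfrac14(|x-x'|-2)\le\tfrac14|y-y'|.
\]
By~\eqref{eq:U}, both critical points of the phase $\psi$ associated with $y,y'$ stay at distance at least $c$ from $\mathcal U$. Integration by parts gives $|(f_y^\pm,f_{y'}^\pm)|\le C(1+|y-y'|)^{-d-1}$. By the Schur test for the Gram matrices, the operators $F_\pm\colon\ell^2(Y)\to L^2(\Sph)$ which map the standard basis to $(f_y^\pm)_{y\in Y}$ have norms at most $C$. For small $\eps$ we conclude from~\eqref{eq:coef} that
\[
c|\p\Omg|\le\sum_{y\in Y}|(\widetilde Qf_y^+,f_y^-)|\le\|F_-^*\widetilde QF_+\|_1\le C\|\widetilde Q\|_1.
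\]
Together with~\eqref{eq:S1S2} and~\eqref{eq:S2} this gives $c|\p\Omg|\le C\sqrt{n|\p\Omg|}+C\eps|\p\Omg|$. Choosing $\eps$ small enough, we arrive at $n\ge c|\p\Omg|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
Represent a piece of $\p\Omg$ as the graph of a Lipschitz function. By the theorems of Rademacher, Egorov and Lusin, there is a compact set of positive measure on which this function is uniformly differentiable and its gradient is continuous. Let $\nu_0$ be the outer normal over a density point of this set, and fix $a_\pm$ and $\delta$ as above. Restricting to a small neighbourhood of the density point, we obtain a compact set $\Sigma\subset\p\Omg$ with $\sigma(\Sigma)>0$ and the following properties:
\begin{itemize}
\item the normals on $\Sigma$ make angles at most $\delta$ with $\nu_0$;
\item $|(x-x')\cdot\nu_0|\le\frac18|x-x'|$ for $x,x'\in\Sigma$;
\item as $t\to\infty$, the sets $t(\Omg-x)$ converge locally in measure to $E_x:=\{z\colon z\cdot\nu(x)<0\}$, uniformly in $x\in\Sigma$.
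\end{itemize}
By Lemma~\ref{lem:W}, $\max_{|y|\le1}|W_{E_x}(y)|$ is a positive continuous function of $x\in\Sigma$. Hence the pair $(t\Omg,t\Sigma)$ satisfies (d) for all large $t$, with $K$ independent of $t$. Conditions (b) and (c) are invariant under scaling and hold after enlarging $K$.

The energy $\lm=t^2$ on $\Omg$ corresponds to the energy one on $t\Omg$ with the field $b/t^2$. Since we can take $w=Ct$, condition (a) holds if $b/t$ is small. Proposition~\ref{prop:weak} now gives constants $c,C>0$, depending only on $\Omg$, such that
\begin{equation}\label{eq:Lip}
\sqrt\lm\ge C(1+b)\quad\Longrightarrow\quad\NN(\lm)-\ND(\lm)\ge c\lm^{(d-1)/2}.
\end{equation}
We take $\lm=\lm_k^b(\Omg)$. Then $\ND(\lm)\ge k$, and $\sqrt\lm\ge(k/|\Omg|)^{1/d}$ by~\eqref{eq:heat}. The theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm2}}
We claim that for $\lm\ge\lm_1^b(\Omg)$
\begin{equation}\label{eq:plane}
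|\p\Omg|\sqrt\lm\ge C_0(1+\Phi)\quad\Longrightarrow\quad\NN(\lm)-\ND(\lm)\ge c_0|\p\Omg|\sqrt\lm.
\end{equation}
With constants $c_0,C_0>0$ depending on $\Omg$, this follows from~\eqref{eq:Lip}. In the first two steps we prove it for convex $\Omg$ with absolute constants. We scale to $\lm=1$ and fix $a_\pm$ and $\delta$ for $\nu_0=(1,0)^\top$ once and for all. Put $N:=\lceil2\pi/\delta\rceil$.

\smallskip
\noindent{\it Step 1: geometry of a convex domain.}
The boundary splits into at most $N$ arcs, on each of which the normal varies within an angle $\delta$. One of them has length at least $|\p\Omg|/N$, and its chord has length $\ell\ge|\p\Omg|/(2N)$. After a rotation and a translation, the chord lies on the $x_2$-axis and the outer normals on the arc make angles at most $\delta$ with $\nu_0$. Let $\Sigma$ be the part of the arc over the middle third of the chord. Then (c) holds with $K=6N$. Condition (b) holds with $K=2\pi$ by convexity.

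We can write
\[
\Omg=\{x\colon x_2\in I,\ h(x_2)-L(x_2)<x_1<h(x_2)\},
\]
where $I$ is an interval with $|I|\le|\p\Omg|/2$ and the functions $h$ and $L>0$ are concave. For $u\in H_0^1(\Omg)$ we have $\frh[u]\ge\|\p_1u\|^2\ge\pi^2(\sup L)^{-2}\|u\|^2$. As $\lm_1^b(\Omg)\le1$, it follows that $\sup L\ge\pi$. By concavity,
\begin{equation}\label{eq:thick}
L(x_2)\ge\frac{\pi\ell}{3|I|}\ge\frac\pi{3N},\qquad x\in\Sigma.
\end{equation}
Each point of $\Omg$ spans with the chord a triangle contained in $\overline\Omg$. Hence $w:=\sup_\Omg|x_1|$ satisfies $\pi/2\le w\le2|\Omg|/\ell$, and $bw\le8\pi N\Phi/|\p\Omg|$. Under the hypothesis of~\eqref{eq:plane}, condition (a) therefore holds for any prescribed $\eps$ if $C_0$ is large enough.

\smallskip
\noindent{\it Step 2: verification of condition {\rm(d)}.}
We show that (d) holds with an absolute $K$ once $|\p\Omg|$ exceeds an absolute constant. Otherwise there are domains $\Omg_j$ as in Step~1 with $|\p\Omg_j|\to\infty$ and points of $\Sigma_j$, which we translate to the origin, such that $W_{\Omg_j}\to0$ on the unit disk.

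The corresponding functions $h_j$ and $L_j$ are defined on intervals $(-R_j,R_j)$ with $R_j\to\infty$, on which $|h_j'|\le\tan\delta$. Moreover, $h_j(0)=0$. Since $L_j$ is concave and positive, $|L_j(s)/L_j(0)-1|\le|s|/R_j$. Along a subsequence, $h_j$ thus converges locally uniformly to a concave function $h_\infty$ on $\R$, and $L_j$ converges locally uniformly to a constant $L_\infty\le\infty$. By~\eqref{eq:thick}, $L_\infty>0$. So $\Omg_j$ converges locally in measure to
\[
E=\{x\colon h_\infty(x_2)-L_\infty<x_1<h_\infty(x_2)\}.
\]
By Lemma~\ref{lem:W}, $W_E$ vanishes on the unit disk and hence everywhere. The monotone function $h_\infty'$ has a limit at $+\infty$. As $s\to+\infty$, the translates $E-(h_\infty(s),s)$ therefore converge to a strip or a half-plane $E'$ whose normal makes an angle at most $\delta$ with $\nu_0$. We get $W_{E'}\equiv0$, contrary to Lemma~\ref{lem:W}. Thus Proposition~\ref{prop:weak} applies with an absolute $K$ and proves~\eqref{eq:plane} with absolute constants.

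\smallskip
\noindent{\it Step 3: combination of the two regimes.}
Let $\Omg$ be as in the theorem and $\lm=\lm_k^b(\Omg)$. The isoperimetric inequality and~\eqref{eq:heat} give $|\p\Omg|\sqrt\lm\ge\sqrt k$. If the hypothesis of~\eqref{eq:plane} holds, then $\NN(\lm)\ge k+c_0\sqrt k$. Otherwise $1+\Phi>\sqrt k/C_0$. In this case Theorem~\ref{thm1}\,(ii) with the largest admissible $m$ gives
\[
\NN(\lm)-k\ge m+1\ge\min\Big\{\frac{1+\Phi}3,\sqrt{\frac k5}\Big\}\ge\min\Big\{\frac1{3C_0},\frac1{\sqrt5}\Big\}\sqrt k.
\]
Since $\NN(\lm)$ is an integer, the theorem holds with $c=\min\{c_0,(3C_0)^{-1},5^{-1/2}\}$.\qed

\subsection{Proof of Corollary~\ref{cor}}
Let $\Omg$ be convex and suppose that $\mu_{k+2}^b(\Omg)>\lm:=\lm_k^b(\Omg)$. Then $\NN(\lm)-\ND(\lm)\le1$, and $\Phi<2$ by Theorem~\ref{thm1}. From~\eqref{eq:heat} and~\eqref{eq:plane} we obtain
\[
\frac{k|\p\Omg|^2}{|\Omg|}\le|\p\Omg|^2\lm\le M:=\max\{3C_0,c_0^{-1}\}^2.
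\]
Suppose that there is a sequence of such exceptions with $\Phi\to0$, and normalise their areas to $\pi$. The perimeters and the indices are bounded. After translations and passing to a subsequence, $k$ is constant and the domains converge in the Hausdorff distance to a bounded convex domain $\Omg_*$. The non-magnetic Dirichlet and Neumann eigenvalues are continuous under such convergence \cite[Section 2.3]{He}. With Lemma~\ref{lem:field} we get $\mu_{k+2}^0(\Omg_*)\ge\lm_k^0(\Omg_*)$. This contradicts \cite[Theorem 1.1]{R26}, which states that $\mu^0_{k+2}<\lm_k^0$ for all $k$ on every bounded, simply connected planar Lipschitz domain.\qed

\section{The case of the disk}\label{sec:disk}
Let $\mathcal B\subset\R^2$ be the unit disk. The inequality $\mu_3^b(\mathcal B)\le\lm_1^b(\mathcal B)$ was checked numerically for $b\le4$ in \cite[Section 5]{L24}, and the higher eigenvalues were left open there.

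\begin{prop}
One has $\mu_{k+2}^b(\mathcal B)\le\lm_k^b(\mathcal B)$ for all $b>0$ and all $k\in\N$. Equality holds for $k=1$ and $b=2$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm1} we may assume that $\Phi=b/2<2$. We pass to the gauge $\bA=\Phi(-x_2,x_1)^\top$. For $u=f(r)e^{\ii l\theta}$ in polar coordinates, equation~\eqref{eq:PDE} reads
\begin{equation}\label{eq:radial}
-f''-\frac{f'}r+\Big(\frac lr-\Phi r\Big)^2f=\lm f.
\end{equation}
For real $f$, formula~\eqref{eq:Green} gives $\frq_\lm[u]=2\pi f(1)f'(1)$.

The operators $K_\pm:=\p_1\pm\ii\p_2\mp\Phi(x_1\pm\ii x_2)$ commute with $\nabla-\ii\bA$, so they map solutions to solutions. We have $K_\pm u=g(r)e^{\ii(l\pm1)\theta}$ with $g=f'\mp(l/r+\Phi r)f$. With $s:=l+\Phi$, equation~\eqref{eq:radial} yields
\begin{equation}\label{eq:rec}
g(1)=f'(1)\mp sf(1),\qquad g'(1)=-(1\pm s)f'(1)+\big((l-\Phi)^2\pm(l-\Phi)-\lm\big)f(1).
\end{equation}

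Let $\lm=\lm_k^b(\mathcal B)$, and take a corresponding eigenfunction $v=f(r)e^{\ii l\theta}$ with $f(1)=0$ and $f'(1)=1$. We apply~\eqref{eq:rec} twice, the second time with $l\pm1$ in place of $l$. The radial parts of $K_\pm v$ and $K_\pm^2v$ take the values $1$ and $-2(1\pm s)$ at $r=1$, and
\[
\frq_\lm[K_\pm v]=-2\pi(1\pm s),\qquad\frq_\lm[K_\pm^2v]=-4\pi(1\pm s)(\gamma\pm6l),\qquad\gamma:=2l^2+2\Phi^2+4-\lm.
\]
These four functions have different angular momenta, so they are $\frq_\lm$-orthogonal. By Lemma~\ref{lem:trial}, it suffices to find two of them with non-zero boundary values and with $\frq_\lm\le0$.

If $|s|\le1$, we take $K_+v$ and $K_-v$. If $s>1$, then $l\ge0$ because $\Phi<2$. We take $K_+v$, together with $K_+^2v$ if $\gamma+6l\ge0$. Otherwise $\gamma-6l<0$, and we take $K_-^2v$ as the second function. If $s<-1$, then $l<0$, and the same argument applies with $K_+$ and $K_-$ interchanged. This proves the inequality.

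Now let $b=2$. For $l\ge-1$ the functions $f_l=r^l(l+1-r^2)e^{-r^2/2}$ solve~\eqref{eq:radial} with $\lm=6$. As observed in~\cite{L24}, $f_0(1)=f_{-1}'(1)=f_2'(1)=0$. Together with~\eqref{eq:LD} this gives $\lm_1^2(\mathcal B)=6$. The functions $f_{-1}$ and $f_2$ have no zeros in $(0,1]$, so they are the Neumann ground states for their angular momenta. On $(0,1)$ the potential $(l/r-r)^2$ increases with $|l|$, both for $l\le-1$ and for $l\ge2$. Neumann eigenvalues below $6$ can therefore occur only for $l\in\{0,1\}$. Each of these two values contributes at most one, since the condition $f(1)=0$ has codimension one and $\lm_1^2(\mathcal B)=6$. Hence $\mu_3^2(\mathcal B)\ge6$, and equality follows.
\end{proof}

\appendix
\section{Approximation by smooth domains}\label{app}
\begin{lem}\label{lem:app}
Let $\Omg\subset\R^2$ be a bounded, simply connected Lipschitz domain. If $\mu_k^b(\Omg')\le\Lambda$ for all smooth, bounded, simply connected domains $\Omg'\supset\Omg$, then $\mu_k^b(\Omg)\le\Lambda$.
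\end{lem}
\begin{proof}
By \cite[Theorem 1.12]{V84}, there are smooth domains $\Omg_j\supset\overline\Omg$ with boundaries homeomorphic to $\p\Omg$ and with the following property. In a fixed finite family of coordinate cylinders, $\p\Omg_j$ is given by graphs which have uniformly bounded Lipschitz constants and converge uniformly to those of $\p\Omg$. In particular, the $\Omg_j$ are simply connected, $|\Omg_j\setminus\Omg|\to0$, and the embeddings $H^1(\Omg_j)\subset L^4(\Omg_j)$ have uniformly bounded norms.

Let $u$ belong to the span of the first $k$ magnetic Neumann eigenfunctions of $\Omg_j$, with $\|u\|_{L^2(\Omg_j)}=1$. Then $\|u\|_{H^1(\Omg_j)}$ is bounded independently of $j$ and $u$, and
\[
\int_{\Omg_j\setminus\Omg}|u|^2\dd x\le|\Omg_j\setminus\Omg|^{1/2}\|u\|^2_{L^4(\Omg_j)}\le C|\Omg_j\setminus\Omg|^{1/2}=:\eps_j.
\]
For large $j$, restriction to $\Omg$ is thus injective on this span, and the min-max principle gives $\mu_k^b(\Omg)\le\Lambda/(1-\eps_j)$. It remains to let $j\to\infty$.
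\end{proof}

\end{document}
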